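\documentclass[12pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ylat}{\mathsf{Y}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\den}{den}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Higher moments of symplectic Siegel transforms]{Explicit Higher Moments of\\ Symplectic Siegel Transforms}
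\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the two second moment formulas of Holm and Kim over $\Sp(2n,\Z)\backslash\Sp(2n,\R)$ to higher moments. The Radon form is obtained for every order $k$, and the Fourier form in the optimal range $k\le n$, for arbitrary bounded integrable test functions. As an application, we prove Poisson and Gaussian limit laws for the points of a random symplectic lattice in arbitrary Borel sets, as the dimension grows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $J=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$ and $\omega(x,y)=xJy^\intercal$. The space $\ylat_{2n}=\Sp(2n,\Z)\backslash\Sp(2n,\R)$ parametrizes the symplectic lattices $\Lambda=\Z^{2n}g$. We write $\mu$ for its invariant probability measure and $\E$ for integration against $\mu$. The Siegel transform of a function $f$ is $f(\Lambda)=\sum_{x\in\Lambda}f(x)$.

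Over the space of all unimodular lattices, Rogers \cite{Rog55} computed the higher moments of the Siegel transform, and much of the theory of random lattices rests on his formula. Over $\ylat_{2n}$, the first moment was used by Buser--Sarnak \cite{BS94}, and the second was studied by Athreya--Konstantoulas \cite{AK16} and Kelmer--Yu \cite{KY21}. Holm and Kim recently made the second moment explicit in two ways. One formula \cite[Theorem 1.4]{HK26} involves integrals over hyperplanes, and the other reads as follows.

\begin{theorem}[{\cite[Theorem 1.5]{HK26}}]\label{thm:HK}
Let $n\ge2$, and let $f_1,f_2$ be Schwartz functions, or bounded Borel functions of compact support. Then
\[
\E\sum_{z_1,z_2\in\Lambda\setminus\{0\}}f_1(z_1)f_2(z_2)=\widehat f_1(0)\widehat f_2(0)+\frac1{\zeta(2n)}\sum_{\substack{j\ge1\\ l\ne0}}\int_{\R^{2n}}f_1(jz)\bigl(f_2(lz)+\widehat f_2(lzJ)\bigr)\,dz.
\]
\end{theorem}

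Conrad and Holm \cite[Theorem 4]{CH26} have since allowed certain test functions that are not products, again for the second moment. Holm and Kim ask for explicit formulas for the higher moments, and we answer their question here.

There are two obstacles. The first is arithmetic: tuples of lattice vectors fall into infinitely many orbits, indexed by their Gram matrices for $\omega$, and each orbit has its own weight. The second is analytic: these orbits are null sets. It is therefore not clear that their total contribution can be controlled by Lebesgue norms of the test functions, and the symmetrization that Rogers uses for this purpose does not respect them.

\subsection{This work}
We regard an $r$-tuple $X=(x_1,\dots,x_r)$ of vectors in $\R^{2n}$ as a matrix with rows $x_i$. Its Gram matrix $\omega(X)=XJX^\intercal$ lies in the space $\Alt_r(\R)$ of alternating matrices. Let $\Sigma_T$ be the set of $X$ of rank $r$ with $\omega(X)=T$. For $X$ of rank $r$ and $t\in\R^r$, put
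\[
L(t,X)=\{x\in\R^{2n}:\omega(x_i,x)=t_i\text{ for all }i\},\qquad \|{\wedge}X\|=\det(XX^\intercal)^{1/2}.
\]
Starting from a unit mass when $r=0$, define measures $\sigma_T$ on $\Sigma_T$ by
\begin{equation}\label{eq:sigma}
\int F\,d\sigma_T=\int_{\Sigma_{T'}}\int_{L(t,X)\setminus\spn X}F(X,x)\,\frac{dx}{\|{\wedge}X\|}\,d\sigma_{T'}(X),\qquad T=\begin{pmatrix}T'&t^\intercal\\-t&0\end{pmatrix}.
\end{equation}
Suppose that $T\in\Alt_r(\Z)$ has rank $2s$ and nonzero elementary divisors $d_1,d_1,\dots,d_s,d_s$, where $d_1\mid\dots\mid d_s$. We set
\[
c(T)=\prod_{i=0}^{r-s-1}\frac1{\zeta(2n-2i)}\ \prod_{i=1}^s\prod_{p\mid d_i}\bigl(1-p^{-2(n-r+i)}\bigr)
\]
if $r-s\le n$, and $c(T)=0$ otherwise. Finally, let $\mathcal H_{k,r}$ be a set of representatives for the integral $k\times r$ matrices of rank $r$ modulo right multiplication by $\GL(r,\Z)$.

\begin{theorem}\label{thm:radon}
For all $n,k\ge1$ and every Borel function $f:(\R^{2n})^k\to[0,\infty]$,
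\[
\E\sum_{Z\in\Lambda^k}f(Z)=f(0)+\sum_{r=1}^{\min(k,2n)}\sum_{A\in\mathcal H_{k,r}}\ \sum_{T\in\Alt_r(\Z)}c(T)\int_{\Sigma_T}f(AX)\,d\sigma_T(X).
\]
\end{theorem}

Our main result on the Fourier side is a recursion in $k$.

\begin{theorem}\label{thm:rec}
Let $1\le k\le n$, and let $f_1,\dots,f_k$ be bounded integrable Borel functions on $\R^{2n}$. Then
\[
\E\prod_{i=1}^kf_i(\Lambda)=\E\sum_{Z\in\Lambda^{k-1}}\ \prod_{i=1}^{k-1}f_i(z_i)\sum_{x\in\Lambda\cap\spn Z}\bigl(f_k(x)+\widehat f_k(xJ)\bigr),
\]
and both sides converge absolutely.
\end{theorem}

When $k=2$, the mean value formula for primitive vectors turns this into Theorem \ref{thm:HK}, now without any hypothesis of smoothness or compact support.

There is also a closed form. Let $\mathcal H^{\rm pr}_{k,r}$ consist of those $A\in\mathcal H_{k,r}$ whose columns generate a primitive sublattice of $\Z^k$. Put $\ee(t)=e^{2\pi it}$, and for $B\in\Alt_r(\Q)$ and $T\in\Alt_r(\R)$ put
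\[
\langle B,T\rangle=\sum_{i<j}b_{ij}t_{ij},\qquad \den(B)=\bigl[\Z^r:\{v\in\Z^r:vB\in\Z^r\}\bigr].
\]

\begin{theorem}\label{thm:fourier}
Let $1\le k\le n$. The formula
\[
\E\sum_{Z\in\Lambda^k}f(Z)=f(0)+\sum_{r=1}^k\sum_{A\in\mathcal H^{\rm pr}_{k,r}}\ \sum_{B\in\Alt_r(\Q)}\frac1{\den(B)^n}\int_{(\R^{2n})^r}f(AX)\,\ee\bigl(\langle B,\omega(X)\rangle\bigr)\,dX
\]
holds in each of the following cases.
\begin{enumerate}
\item $f$ is a Schwartz function. The series then converges absolutely.
\item $f(Z)=f_1(z_1)\cdots f_k(z_k)$ with bounded integrable Borel functions $f_i$. Each sum over $B$ is then defined by inserting the factor $e^{-\pi\varepsilon\langle B,B\rangle}$ and letting $\varepsilon\to0^+$.
\end{enumerate}
\end{theorem}

\begin{remark}
The range $k\le n$ is optimal. For $k>n$, the left-hand side is infinite whenever $f$ is nonnegative and bounded below by a positive constant near the origin; see Section \ref{subsect:radon}.
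\end{remark}

\begin{remark}
The arithmetic input is classical. The weights come from Weil's unfolding with Tamagawa numbers \cite{Wei65,Wei82}, which replaces the Hecke operators of \cite{HK26}. They are products of local densities of alternating forms, for which see \cite{HS89}. Case (1) of Theorem \ref{thm:fourier} is in substance the Siegel--Weil formula \cite{Wei65} for the pair $(\Sp(2n),\mathrm O(k,k))$, and we claim no novelty for it. That formula concerns Schwartz functions in a fixed dimension. The new ingredient is Proposition \ref{prop:main}, an estimate which needs no regularity and is uniform in $n$. Theorem \ref{thm:rec}, case (2) of Theorem \ref{thm:fourier}, and all the applications depend on it.
\end{remark}

\subsection{Applications}
First, for every Borel set of volume $V\ge1$ and every $k\le n$, the $k$th moment of the number of nonzero lattice points in the set is $V^k+O_n(V^{k-1})$ --- see Theorem \ref{thm:borel}. The case $k=2$ is the mean square bound of Kelmer--Yu \cite{KY21}.

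Second, let $S$ be a Borel set with $S\cap(-S)=\varnothing$, divided into $m$ Borel pieces. We show that the numbers of lattice points in the pieces are close in total variation to independent Poisson variables, provided that $n/(200m^{1/n})$ is large and at least $\vol(S)$ --- see Theorem \ref{thm:poisson}. For unimodular lattices, results of this kind are due to Rogers \cite{Rog56}, Schmidt \cite{Sch58}, S\"odergren \cite{Sod11}, Kim \cite{Kim20} and Klartag \cite{Kla26}. Klartag's theorem needs no bound on $m$. Here a bound is necessary, because $\omega$ is integral on $\Lambda$, and Proposition \ref{prop:sharp} shows that $m^{1/n}\asymp n$ is the correct threshold.

Third, we sharpen the Gaussian heuristic of \cite[Section 8]{HK26} to a limit law for the shortest vectors in any norm, and we prove a central limit theorem for sets of subexponential volume --- see Theorems \ref{thm:short} and \ref{thm:clt}.

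\section{Basics}

\subsection{Measures on tuples}
The differential of $X\mapsto\omega(X)$ is $Y\mapsto N-N^\intercal$, where $N=YJX^\intercal$. Over any field it is onto $\Alt_r$ when $X$ has rank $r$. So $\Sigma_T$ is smooth, over $\Z$ if $T$ is integral, and it carries the $\Sp(2n)$-invariant volume form $dX/d\omega(X)$. By Fubini's theorem the associated real measure is \eqref{eq:sigma}; thus $dX=d\sigma_T\,dT$. We write $\sigma_{T,p}$ for the associated measure on $\Sigma_T(\Q_p)$. The map $T\mapsto CTC^\intercal$ has determinant $(\det C)^{r-1}$, so
\begin{equation}\label{eq:scale}
\int F(CX)\,d\sigma_T(X)=|\det C|^{-(2n-r+1)}\int F\,d\sigma_{CTC^\intercal}\qquad(C\in\GL(r,\R)),
\end{equation}
and likewise over $\Q_p$.

For $U\in\Alt_r(\R)$, $\tau\in\R^r$ and $X$ of rank $r$, define
\[
\nu_r^U=\sum_{T\in U+\Alt_r(\Z)}\sigma_T,\qquad \int g\,d\kappa_X^\tau=\sum_{t\in\tau+\Z^r}\int_{L(t,X)}g(x)\frac{dx}{\|{\wedge}X\|}.
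\]
A superscript $0$ is omitted. By \eqref{eq:scale}, an element $C\in\GL(r,\Z)$ carries $\nu_r^U$ to $\nu_r^{CUC^\intercal}$; also $\kappa_{CX}=\kappa_X$. If $r<n$, then $\dim L(t,X)>r$, so $\spn X$ meets $L(t,X)$ in a null set. Hence
\begin{equation}\label{eq:fibre}
d\nu^U_{r+1}(X,x)=d\kappa_X^\tau(x)\,d\nu_r^{U'}(X)\qquad\text{for }r<n,\quad U=\begin{pmatrix}U'&\tau^\intercal\\-\tau&0\end{pmatrix}.
\end{equation}
As in \cite{HK26}, the Fourier slice theorem and Poisson summation in $t$ give, for Schwartz $g$,
\begin{equation}\label{eq:slice}
\int g\,d\kappa_X^\tau=\sum_{b\in\Z^r}\ee(b\cdot\tau)\,\widehat g(bXJ).
\end{equation}

\subsection{Primitive tuples}\label{subsect:primitive}
For linearly independent $X\in\Lambda^r$, let $M_X=\{u\in\R^r:uX\in\Lambda\}$. This is a lattice containing $\Z^r$, and $X$ is \emph{primitive} if $M_X=\Z^r$. For a lattice $M\supseteq\Z^r$, write $[M]=[M:\Z^r]$. It is well known that $\sum_M[M]^{-a}=\zeta(a)\zeta(a-1)\cdots\zeta(a-r+1)$. Since $\prod_{j\ge2}\zeta(j)<3$, it follows that
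\begin{equation}\label{eq:zeta}
\sum_M[M]^{-a}\le3,\qquad\sum_{M\ne\Z^r}[M]^{-a}\le3\cdot2^{r+1-a}\qquad(a\ge r+1).
\end{equation}
Given a finite family of vectors of $\Lambda$ of rank $r$, choose $r$ of them, forming a tuple $X$, with $\|{\wedge}X\|$ as large as possible. We call $X$ a \emph{maximal basis} of the family. By Cramer's rule, the family lies in the set
\begin{equation}\label{eq:box}
\Pi(X)=\{uX:u\in M_X\cap[-1,1]^r\},\qquad |\Pi(X)|\le3^r[M_X].
\end{equation}

\subsection{An approximation principle}\label{subsect:approx}
Let $1\le a<\infty$. Suppose that a Borel measure $\rho$ on $\R^{2n}$ satisfies $\int g\,d\rho\le C(\|g\|_1+\|g\|_a)$ for all nonnegative $g\in C_c^\infty$. Then the same holds for all nonnegative Borel $g$. Indeed, monotone convergence gives the bound for indicator functions of open sets, so $\rho$ is absolutely continuous. One then approximates $g$ in norm and almost everywhere, and applies Fatou's lemma.

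\subsection{Miscellaneous notation}
We write $\widehat g(\xi)=\int g(x)\ee(-x\cdot\xi)\,dx$ and $f^{\otimes r}(X)=f(x_1)\cdots f(x_r)$. The maximum norm of $b\in\R^r$ is $|b|$. Spans are taken over $\R$, and $p$ always denotes a prime.

\section{Contribution from a single Gram matrix}

\subsection{Local densities}
Let $1\le r\le2n$. For $0\le j\le r$, let $\Omega_{j,p}$ be the set of matrices in $\Mat_{r\times2n}(\Z_p)$ whose first $j$ rows are independent mod $p$. Suppose that $T\in\Alt_r(\Z_p)$ has rank $2s_p$ mod $p$. We claim that
\begin{equation}\label{eq:cp}
c_p(T):=\sigma_{T,p}(\Omega_{r,p})=\prod_{i=0}^{r-s_p-1}\bigl(1-p^{-2(n-i)}\bigr).
\end{equation}
By smoothness, $c_p(T)=|\Sigma_T(\F_p)|\,p^{-2nr+r(r-1)/2}$. After a change of basis, a point of $\Sigma_T(\F_p)$ consists of $s_p$ mutually orthogonal hyperbolic pairs, followed by $r-2s_p$ independent, mutually orthogonal vectors in their complement. Numbering from $i=0$, there are $(p^{2(n-i)}-1)p^{2(n-i)-1}$ choices for the $i$th pair, and $p^{2(n-s_p)-i}-p^i$ choices for the $i$th remaining vector. This gives \eqref{eq:cp}, with both sides zero if $r-s_p>n$.

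For integral $T$ we have $p\mid d_i$ exactly when $i>s_p$. Therefore $\prod_pc_p(T)=c(T)$, and in particular $0\le c(T)\le1$.

\begin{proposition}\label{prop:unfold}
For $T\in\Alt_r(\Z)$, $0\le j\le r$, and Borel $F\ge0$,
\[
\E\sum_{\substack{X\in\Lambda^r\cap\Sigma_T\\(x_1,\dots,x_j)\ \mathrm{primitive}}}F(X)=\prod_p\sigma_{T,p}(\Omega_{j,p})\cdot\int F\,d\sigma_T.
\]
\end{proposition}

\begin{proof}
Let $T$ have rank $2s$. The span of any $X\in\Sigma_T$ contains an isotropic subspace of dimension $r-s$, so both sides vanish if $r-s>n$. Otherwise choose $X_0\in\Sigma_T(\Q)$. Its stabilizer $H$ in $G=\Sp(2n)$ is the semidirect product of $\Sp(2(n-r+s))$ and a unipotent group. Thus $G$ and $H$ are unimodular, have no nontrivial characters, and have Tamagawa number $1$ \cite[Chapters II and III]{Wei82}.

By Witt's theorem, $G(K)$ is transitive on $\Sigma_T(K)$ for every field $K\supseteq\Q$. If $p\nmid d_1\cdots d_s$, then $G(\Z_p)$ is transitive on $\Sigma_T(\Z_p)$, since after a fixed change of basis every such tuple extends to a symplectic basis of $\Z_p^{2n}$. Hence $\Sigma_T(\A)=H(\A)\backslash G(\A)$. The invariant volume form on $\Sigma_T$ is unique up to a rational factor. By the product formula, the quotient of the Tamagawa measures is therefore $\sigma_T\times\prod_p\sigma_{T,p}$; the product converges by \eqref{eq:cp}.

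Let $\Phi$ be the product of $F$ and the indicator function of $\prod_p\Omega_{j,p}$. Unfolding gives
\[
\int_{G(\Q)\backslash G(\A)}\sum_{X\in\Sigma_T(\Q)}\Phi(Xg)\,dg=\int_{\Sigma_T(\A)}\Phi=\prod_p\sigma_{T,p}(\Omega_{j,p})\cdot\int F\,d\sigma_T.
\]
The integrand on the left is right $G(\widehat\Z)$-invariant. By strong approximation, $G(\Q)\backslash G(\A)/G(\widehat\Z)=\ylat_{2n}$, and $dg$ projects to $\mu$. At $g\in G(\R)$, the integrand is the sum in the statement for $\Lambda=\Z^{2n}g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:radon}}\label{subsect:radon}
The case $j=r$ of the proposition gives
\begin{equation}\label{eq:prim}
\E\sum_{X\in\Lambda^r\text{ primitive}}F(X)=\sum_{T\in\Alt_r(\Z)}c(T)\int F\,d\sigma_T.
\end{equation}
Each $Z\in\Lambda^k$ of rank $r\geq1$ is uniquely $AX$ with $A\in\mathcal H_{k,r}$ and $X$ primitive, as one sees by expanding $Z$ in a basis of $\Lambda\cap\spn Z$. The theorem follows. \qed

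To see the divergence for $k>n$, it suffices to take $k=n+1$ and $f$ the indicator function of a Euclidean ball about $0$. Keep only the terms with $r=n$, $T=0$ and $A\in\mathcal H^{\rm pr}_{n+1,n}$. By \eqref{eq:scale}, each is a fixed positive multiple of $\det(A^\intercal A)^{-(n+1)/2}=\|v\|^{-n-1}$, where $\pm v\in\Z^{n+1}$ is the primitive normal to the columns of $A$. The sum over $v$ diverges.

\subsection{Two consequences}
Write a lattice $M\supseteq\Z^r$ as $\Z^rC^{-1}$ with $C$ integral. Then $M_X=M$ exactly when $C^{-1}X$ is a primitive tuple of $\Lambda$. So \eqref{eq:prim} and \eqref{eq:scale} give, for $F\ge0$,
\begin{equation}\label{eq:dom}
\E\sum_{X:\,M_X=M}F(X)\le[M]^{-(2n-r+1)}\int F\,d\nu_r.
\end{equation}
Next let $0\le r<n$, and apply Proposition \ref{prop:unfold} to $(r+1)$-tuples with $j=r$. If $X\in\Mat_{r\times2n}(\Z_p)$ has rank $r$ mod $p$, then $x\mapsto XJx^\intercal$ maps $\Z_p^{2n}$ onto $\Z_p^r$. Each fibre has mass $1$ and meets the span of $X$ in a null set. The local density is therefore $c_p(T')$, where $T'=\omega(X)$. Summing over $T$ and comparing with \eqref{eq:sigma} and \eqref{eq:prim}, we obtain, for $F\ge0$,
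\begin{equation}\label{eq:palm}
\E\sum_{X\in\Lambda^r\text{ primitive}}\ \sum_{x\in\Lambda\setminus\spn X}F(X,x)=\E\sum_{X\in\Lambda^r\text{ primitive}}\int F(X,x)\,d\kappa_X(x).
\end{equation}

We shall also need the weight for $j=0$.

\begin{lemma}\label{lemma:w}
Let $r\le n$ and $w(T)=\prod_p\sigma_{T,p}(\Omega_{0,p})$. Then $w(0)\le3$, and
\[
w(T)=\sum_{B\in\Alt_r(\Q)/\Alt_r(\Z)}\den(B)^{-n}\,\ee(\langle B,T\rangle)\qquad(T\in\Alt_r(\Z)).
\]
\end{lemma}

\begin{proof}
The function $w_p(T)=\sigma_{T,p}(\Omega_{0,p})$ on $\Alt_r(\Z_p)$ is a density for $\omega(X)$, where $X\in\Mat_{r\times2n}(\Z_p)$ is Haar distributed. Extend $c_p$ by zero to nonintegral matrices. Writing $X=CY$ with $Y\in\Omega_{r,p}$, we get from \eqref{eq:scale}
\[
w_p(T)=\sum_C|\det C|_p^{2n-r+1}c_p(C^{-1}TC^{-\intercal}),
\]
where $C$ runs over the nonsingular matrices over $\Z_p$ modulo $\GL(r,\Z_p)$. The terms are locally constant in $T$. The series is dominated by the Euler factor at $p$ of the first sum in \eqref{eq:zeta}, with $a=2n-r+1$. So $w_p$ is continuous and $w(0)\le3$.

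If $u_1,\dots,u_n,v_1,\dots,v_n$ are the columns of $X$, then $\langle B,\omega(X)\rangle=\sum_lu_l^\intercal Bv_l$. Integrating first over the $u_l$, we see that the Fourier coefficient of $w_p$ at $B\in\Alt_r(\Z[1/p])/\Alt_r(\Z)$ is $\den(B)^{-n}$. A continuous function on a compact abelian group with nonnegative Fourier coefficients is the sum of its absolutely convergent Fourier series. It remains to multiply over $p$.
\end{proof}

\section{The main estimate}\label{sec:main}

\subsection{Setup}
Fix $q\ge2$ and an integer $k\ge1$ with $k-1<2n/q$; in particular $k\le n$. Let $q'=q/(q-1)$. The sharp Hausdorff--Young inequality of Beckner \cite{Bec75} states that on $\R^{2n}$,
\begin{equation}\label{eq:beckner}
\|\widehat g\|_q\le\gamma_q\|g\|_{q'},\qquad\gamma_q=\bigl((q')^{1/q'}q^{-1/q}\bigr)^n.
\end{equation}
Note that $\gamma_2=1$, $\gamma_4=(16/27)^{n/4}$, and $\gamma_q\le(e/q)^{n/q}$. Let $f:\R^{2n}\to[0,1]$ be Borel, fix a real number $W\ge\max(1,\int f)$, and put
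\[
\delta=\gamma_q\sum_{b\in\Z^{k-1}\setminus\{0\}}|b|^{-2n/q}<\infty,\qquad W_1=(1+2\delta)W.
\]

\begin{proposition}\label{prop:main}
The following hold for all $U\in\Alt_r(\R)$.
\begin{enumerate}[(a)]
\item For $0\le r\le k$, we have $\int f^{\otimes r}\,d\nu_r^U\le W_1^r$.
\item For $1\le r\le k$, $b\in\R^r\setminus\{0\}$, and Borel $h\ge0$,
\[
\int f^{\otimes r}(X)\,h(bX)\,d\nu_r^U(X)\le2W_1^rW^{-1/q}\,|b|^{-2n/q}\,\|h\|_q.
\]
\item For $0\le r<k$, $u,\tau\in\R^r$, and Borel $g\in L^1\cap L^{q'}$,
\[
\int f^{\otimes r}(X)\left|\int g(x+uX)\,d\kappa_X^\tau(x)-\widehat g(0)\right|d\nu_r^U(X)\le2\delta W_1^rW^{-1/q}\,\|g\|_{q'}.
\]
\end{enumerate}
\end{proposition}

The step from (b) to (c) below resembles Falconer's Fourier argument \cite{Fal80} for integrals over planes of more than half the ambient dimension. The point here is that (c) in turn implies (b) for one more vector.

\begin{proof}
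We use induction on $r$. Parts (a) and (c) are trivial for $r=0$.

Suppose that (a) and (b) hold for some $1\le r<k$. For $g\in C_c^\infty$, formula \eqref{eq:slice} bounds the absolute value in (c) by $\sum_{b\in\Z^r\setminus\{0\}}|\widehat g(bXJ)|$, since translation does not change $|\widehat g|$. So (c) follows from (b) and \eqref{eq:beckner}. By (a) and this case of (c), Section \ref{subsect:approx} applies to the image of $f^{\otimes r}(X)\,d\kappa_X^\tau(x)\,d\nu_r^U(X)$ under $(X,x)\mapsto x+uX$. Both sides of (c) are therefore continuous for the norm $\|g\|_1+\|g\|_{q'}$, and (c) holds in general.

Now suppose that (a) and (c) hold for some $0\le r<k$. If $g\ge0$ satisfies $\int g\le W$ and $\int g^{q'}\le W$, then \eqref{eq:fibre} gives, for all $U\in\Alt_{r+1}(\R)$,
\begin{equation}\label{eq:step}
\int f^{\otimes r}(X)\,g(x+uX)\,d\nu_{r+1}^U(X,x)\le W_1^r(W+2\delta W)=W_1^{r+1}.
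\end{equation}
Taking $g=f$ and $u=0$ proves (a) for $r+1$.

For (b), permute the rows so that the last coordinate of $b$ has the largest modulus. After dilating $h$ we may assume $b=(u,1)$ with $|u|\le1$. By homogeneity, it suffices to bound the integral by $2W_1^{r+1}$ when $\int h^q\le W$. Let $g=h\one_{\{h>1\}}$. Both $g$ and $g^{q'}$ are at most $h^q$, so \eqref{eq:step} applies to $g$. Moreover,
\[
f(x)\,h(x+uX)\le f(x)+g(x+uX).
\]
Two applications of \eqref{eq:step} give the required bound.
\end{proof}

We record one consequence. Let $j\le r\le k$ and $0\le\Psi\le f^{\otimes j}$, and let $U_j$ be the upper left $j\times j$ block of $U$. Integrating out $x_r,\dots,x_{j+1}$ in turn by means of (c), we obtain
\begin{equation}\label{eq:decouple}
\int\Psi(x_1,\dots,x_j)\prod_{i>j}f(x_i)\,d\nu_r^U\le W^{r-j}\int\Psi\,d\nu_j^{U_j}+2k\delta W_1^r.
\end{equation}

\section{The Fourier formulas}

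In this section we use Proposition \ref{prop:main} with the parameters $q=2$ and $k=n$, so that $\delta\ll_n1$.

\begin{lemma}\label{lemma:span}
Let $f$ and $W$ be as in Section \ref{sec:main}. For $0\le j<n$ and Borel $h\ge0$,
\[
\E\sum_{Z\in\Lambda^j}f^{\otimes j}(Z)\sum_{0\ne x\in\Lambda\cap\spn Z}h(x)\ll_nW^{j-1/2}\|h\|_2.
\]
\end{lemma}

\begin{proof}
Consider the tuples $Z$ of rank $r$, where $1\le r\le j$, and choose a maximal basis $X$ in each. By \eqref{eq:box}, a given $X$ arises from $O_n([M_X]^{j-r})$ tuples. By \eqref{eq:dom} and Proposition \ref{prop:main}(b), their contribution is
\begin{align*}
&\ll_n\sum_M[M]^{-(2n-j+1)}\sum_{0\ne b\in M}\int f^{\otimes r}(X)h(bX)\,d\nu_r\\
&\ll_nW^{r-1/2}\|h\|_2\sum_{0\ne b\in\Q^r}|b|^{-n}\sum_{M\ni b}[M]^{-(2n-j+1)}.
\end{align*}
Write $b=v/d$ with $v\in\Z^r$ and $d\ge1$ minimal. Then $[\Z^r+\Z b]=d$, so the inner sum is at most $3d^{-(2n-j+1)}$ by \eqref{eq:zeta}. The double sum is thus at most $3\sum_{d\ge1}d^{-(n-j+1)}\sum_{v\ne0}|v|^{-n}$. This is finite because $r\le j<n$.
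\end{proof}

\subsection{Proof of Theorem \ref{thm:rec}}
By linearity we may assume $0\le f_i\le1$. We use induction on $k$, so that $F(Z)=\prod_{i<k}f_i(z_i)$ satisfies $\E\sum_ZF(Z)<\infty$. Put
\[
I(g)=\E\sum_{Z\in\Lambda^{k-1}}F(Z)\sum_{x\in\Lambda\setminus\spn Z}g(x),\qquad
I'(g)=\E\sum_{Z\in\Lambda^{k-1}}F(Z)\sum_{x\in\Lambda\cap\spn Z}\widehat g(xJ).
\]
Apply Lemma \ref{lemma:span} with $f=\max_if_i$, and treat $x=0$ separately. By Plancherel's theorem, $I'(g)$ converges absolutely and is $O(\|g\|_1+\|g\|_2)$.

For nonnegative $g\in C_c^\infty$ we have $I(g)=I'(g)$. To see this, write $Z=AX$ with $X$ primitive, as in Section \ref{subsect:radon}, and apply \eqref{eq:palm} and then \eqref{eq:slice}. The vectors $bX$ with $b\in\Z^r$ are precisely the points of $\Lambda\cap\spn Z$.

Since $I$ is integration against a measure, Section \ref{subsect:approx} shows that it is also continuous for the norm $\|g\|_1+\|g\|_2$. Hence $I(f_k)=I'(f_k)$. Finally we add the terms $f_k(x)$ with $x\in\Lambda\cap\spn Z$, whose contribution is finite by Lemma \ref{lemma:span} and the induction hypothesis. \qed

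\subsection{Proof of Theorem \ref{thm:fourier}}
In both cases $|f|\ll f_0^{\otimes k}$ for an integrable $f_0:\R^{2n}\to[0,1]$. So the left-hand side converges absolutely by Theorem \ref{thm:rec}. Each $Z\in\Lambda^k$ of rank $r\ge1$ is uniquely $AX$ with $A\in\mathcal H^{\rm pr}_{k,r}$ and $X\in\Lambda^r$ independent. Fix $A$, and put
\[
F(X)=f(AX),\qquad\Phi_F(U)=\sum_{T\in\Alt_r(\Z)}w(T)\int F\,d\sigma_{T+U}.
\]
By Proposition \ref{prop:unfold} with $j=0$, the contribution of $A$ to the left-hand side is $\Phi_F(0)$.

Let $\varphi_\varepsilon$ be the Gaussian density on $\Alt_r(\R)$ with Fourier transform $e^{-\pi\varepsilon\langle B,B\rangle}$. Poisson summation on each coset of $\Alt_r(\Z)$ and Lemma \ref{lemma:w} give
\[
\sum_{B\in\Alt_r(\Q)}\den(B)^{-n}e^{-\pi\varepsilon\langle B,B\rangle}\,\ee(\langle B,\omega(X)\rangle)=\sum_{T\in\Alt_r(\Z)}w(T)\,\varphi_\varepsilon(\omega(X)-T).
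\]
The integral of this function against $F(X)\,dX$ is $\int\varphi_\varepsilon(U)\Phi_F(U)\,dU$. The formula with the convergence factor will therefore follow once $\Phi_F$ is shown to be bounded and continuous.

Suppose first that $F$ is any Schwartz function. By Proposition \ref{prop:main}(a), $\int|F|\,d\nu_r^U$ is bounded in $U$. If $\widehat F$ denotes the Fourier transform in the last row, then \eqref{eq:fibre} and \eqref{eq:slice} give
\[
\int F\,d\nu_r^U=\sum_{b\in\Z^{r-1}}\ee(b\cdot\tau)\int\widehat F(X,bXJ)\,d\nu_{r-1}^{U'}(X).
\]
The series converges uniformly in $U$ by Proposition \ref{prop:main}(b), and each integrand is a Schwartz function of $X$. By induction on $r$, the left-hand side is continuous in $U$. By Lemma \ref{lemma:w},
\[
\Phi_F(U)=\sum_{B\in\Alt_r(\Q)/\Alt_r(\Z)}\den(B)^{-n}\,\ee(-\langle B,U\rangle)\int F(X)\,\ee(\langle B,\omega(X)\rangle)\,d\nu_r^U(X).
\]
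This series converges uniformly and its integrands are Schwartz functions. So $\Phi_F$ is bounded and continuous.

In case (2) we may assume $|f_i|\le1$. Zero rows of $A$ contribute constant factors, so we may also assume that all rows $a_i$ of $A$ are nonzero. Given $0<\theta<1$, choose $\tilde f_i\in C_c^\infty$ with $|\tilde f_i|\le1$ and $\|f_i-\tilde f_i\|_1\le\theta$. Let $\tilde F(X)=\prod_i\tilde f_i(a_iX)$ and $f_0=\max_i\max(|f_i|,|\tilde f_i|)$. Then
\[
|F-\tilde F|(X)\le\sum_i|f_i-\tilde f_i|(a_iX)\prod_{j\ne i}f_0(a_jX).
\]
In the $i$th term, choose $r$ independent rows of $A$ that include $a_i$, and discard the other factors. Let $C$ be the matrix formed by these rows, with $a_i$ last. By \eqref{eq:scale}, the image of $\nu_r^U$ under $C$ is at most $\nu_r^{CUC^\intercal}$. Parts (a) and (c) of Proposition \ref{prop:main} now give $\int|F-\tilde F|\,d\nu_r^U=O(\theta^{1/2})$, uniformly in $U$. Since $w\le3$, the function $\Phi_F$ is a uniform limit of bounded continuous functions. This proves (2).

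It remains to prove absolute convergence in case (1). Given $A$ and $B$, write $A=QR$, where $Q$ has orthonormal columns and $R^{-\intercal}BR^{-1}$ is in block diagonal normal form. With $Y=RX$, the integral in the theorem becomes
\[
|\det R|^{-2n}\int f(QY)\,\ee\Bigl(\sum_j\beta_j\,\omega(y_{2j-1},y_{2j})\Bigr)dY
\]
for some real $\beta_j$. The functions $Y\mapsto f(QY)$ form a bounded subset of the Schwartz space. Integrating first over the $y_{2j}$, we find that the expression is $\ll_f|\det R|^{-2n}\prod_j(1+\beta_j^2)^{-n}$. This bound is its exact value for the Gaussian $f(Z)=\prod_ie^{-\pi\|z_i\|^2}$. The series for the Gaussian thus has positive terms, and it converges by monotone convergence as $\varepsilon\to0$. It dominates the series for $f$. \qed

\section{Application I: lattice points in a Borel set}

For a Borel set $S\subseteq\R^{2n}$, let $N_S=|(\Lambda\setminus\{0\})\cap S|$.

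\begin{theorem}\label{thm:borel}
For $1\le k\le n$ and every Borel set $S$ of finite volume $V$,
\[
\E\,N_S^k=V^k+O_n\bigl((1+V)^{k-1}\bigr).
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:rec} with every $f_i$ equal to $f=\one_{S\setminus\{0\}}$. The term $x=0$ contributes $V\,\E N_S^{k-1}$. Since $\|f\|_2=\|\widehat f\|_2=V^{1/2}$, Lemma \ref{lemma:span} bounds the other terms by $O_n((1+V)^{k-1})$. The result follows by induction on $k$.
\end{proof}

\section{Application II: Poisson approximation}

\subsection{Setup}
Throughout this section, $S$ is a Borel set of finite volume with $S\cap(-S)=\varnothing$, and $S=S_1\sqcup\dots\sqcup S_m$ is a Borel partition. All implied constants are absolute.

\begin{theorem}\label{thm:poisson}
Let $\lambda=n/(200\,m^{1/n})$, and suppose that $\vol(S)\le\lambda$. Then the total variation distance between $(N_{S_1},\dots,N_{S_m})$ and a vector of independent Poisson variables with means $\vol(S_1),\dots,\vol(S_m)$ is $O(e^{-3\lambda})$.
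\end{theorem}

In the next three lemmas we use the notation of Section \ref{sec:main} with $f=\one_S$. We assume $n\ge4$ and $k\le n/2$, and we put
\[
\eta=\bigl(k\delta+(16/27)^n\bigr)^{1/2}.
\]

\subsection{Independent tuples}
For $\alpha\in\{1,\dots,m\}^r$, let $S_\alpha=S_{\alpha_1}\times\dots\times S_{\alpha_r}$, and let $E_\alpha$ be the mean number of linearly independent tuples in $\Lambda^r\cap S_\alpha$.

\begin{lemma}\label{lemma:indep}
For $r\le k$ we have $\sum_\alpha|E_\alpha-\vol(S_\alpha)|\ll(k\delta m^{1/q}+2^{-n})W_1^r$.
\end{lemma}

\begin{proof}
As $r\le n/2$, \eqref{eq:cp} gives $c(T)=1+O(2^{-n})$. By \eqref{eq:dom} and \eqref{eq:zeta}, imprimitive tuples contribute $O(2^{-n}\nu_r(S_\alpha))$. Hence $E_\alpha=(1+O(2^{-n}))\nu_r(S_\alpha)$. In view of Proposition \ref{prop:main}(a), it suffices to bound $\Delta_r=\sum_\alpha|\nu_r(S_\alpha)-\vol(S_\alpha)|$.

H\"older's inequality gives $\sum_i\|\one_{S_i}\|_{q'}\le m^{1/q}W^{1/q'}$. So Proposition \ref{prop:main}(c) yields $\Delta_{r+1}\le W\Delta_r+2\delta m^{1/q}W_1^{r+1}$ for $r<k$. Since $\Delta_0=0$, the lemma follows.
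\end{proof}

\subsection{Dependent tuples}
The difficult case is a linear relation with coefficients $\pm1$. We reduce a relation of any length to an integral over three vectors. We then use the following inequality for twisted convolution \cite[Section 1.3]{Fol89}: for real $b\ne0$,
\begin{equation}\label{eq:twisted}
\left\|\int g_1(x)g_2(y-x)\,\ee(b\,\omega(y,x))\,dx\right\|_{L^2(dy)}\le|2b|^{-n/2}\|g_1\|_2\|g_2\|_2.
\end{equation}
(The reference treats $|b|=1/2$; the general case follows by dilation and conjugation.)

\begin{lemma}\label{lemma:relation}
Let $2\le r<k$, and let $u\in\{0,\pm1\}^r$ have at least two nonzero entries. Then $\int_{S^r}f(uX)\,d\nu_r(X)\ll\eta W_1^r$.
\end{lemma}

\begin{proof}
We may assume $u_1,u_r\ne0$. Write $X=(X',x)$, and put
\[
y=u_1x_1+\dots+u_{r-1}x_{r-1},\qquad\psi(y,x)=f(x)f(y+u_rx).
\]
Apply the Cauchy--Schwarz inequality in $X'$ and Proposition \ref{prop:main}(a), and discard the factor $f(x_1)$. The square of our integral is then at most $W_1^{r-1}I$, where
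\[
I=\int\prod_{i=2}^{r-1}f(x_i)\iint\psi(y,x)\psi(y,x')\,d\kappa_{X'}(x')\,d\kappa_{X'}(x)\,d\nu_{r-1}(X').
\]
Replacing the row $x_1$ by $y$ is unimodular, so it changes neither $\nu_{r-1}$ nor $\kappa_{X'}$. By \eqref{eq:slice}, we have $\kappa_{X'}=\int_0^1\kappa_{(X',x)}^{(0,\dots,0,t)}\,dt$ for $x\notin\spn X'$. So $I$ is an average over $t\in[0,1]$ of integrals against measures $\nu_{r+1}^U$, where $U$ shifts only $\omega(x,x')$, by $t$.

Now take the rows to be $z=y+u_rx,\,x,\,x',\,x_2,\dots,x_{r-1}$, which is another unimodular change. Since $\psi(y,x)\psi(y,x')\le f(z)f(x)f(x')$, we can apply \eqref{eq:decouple} with $j=3$. Returning to $y,x,x'$ and averaging over $t$, we obtain
\[
I\le W^{r-2}\|\phi\|_2^2+2k\delta W_1^{r+1},\qquad\text{where }\phi(y)=\int\psi(y,x)\,d\kappa_y(x).
\]

It remains to show that $\|\phi\|_2\ll(16/27)^{n/2}W^{3/2}$. Suppose for a moment that $f$ is any function in $C_c^\infty$ with $0\le f\le1$ and $\int f\le W$. By \eqref{eq:slice},
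\[
\phi(y)=\sum_{b\in\Z}\int f(x)f(y+u_rx)\,\ee(-b\,\omega(y,x))\,dx.
\]
The term $b=0$ has $L^2$-norm $\|\widehat f\|_4^2\le(16/27)^{n/2}W^{3/2}$, by \eqref{eq:beckner}. By \eqref{eq:twisted}, the norms of the other terms sum to $O(2^{-n/2}W)$. This proves the bound for such $f$.

Finally, $\one_S$ is an almost everywhere limit of such functions. By \eqref{eq:fibre} and the $\GL(2,\Z)$-invariance of $\nu_2$, the preimage of a null set under $(y,x)\mapsto x$ or $(y,x)\mapsto y+u_rx$ is $\nu_2$-null. So the bound passes to the limit by Fatou's lemma.
\end{proof}

\begin{lemma}\label{lemma:dep}
For $1\le r<j\le k$, the mean number of $j$-element subsets of $\Lambda\cap S$ of rank $r$ is $O(3^{r(j-r)}\eta W_1^r/r!)$.
\end{lemma}

\begin{proof}
Each such subset has at least $r!$ ordered maximal bases $X$. By \eqref{eq:box}, \eqref{eq:dom} and \eqref{eq:zeta}, the pairs consisting of a subset and an imprimitive maximal basis have mean number at most
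\[
3^{r(j-r)}\sum_{M\ne\Z^r}[M]^{-(2n-j+1)}\,W_1^r\ll3^{r(j-r)}2^{-n}W_1^r,
\]
and $2^{-n}\le\eta$. If $X$ is primitive, the other elements of the subset have the form $uX$ with $u\in\{0,\pm1\}^r$. Each such $u$ has at least two nonzero entries, because the elements are distinct and $S\cap(-S)=\varnothing$. Thus $X$ is a maximal basis of at most $3^{r(j-r-1)}\sum_uf(uX)$ subsets, the sum being over these $u$. Now apply \eqref{eq:dom} and Lemma \ref{lemma:relation}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poisson}}
We may assume that $\lambda$ is large. Take
\[
q=e^2m^{1/n},\qquad k=\lceil8\lambda\rceil,\qquad W=\lambda.
\]
Then $n/q=200e^{-2}\lambda>27\lambda$, so the conditions on $k$ hold. Moreover,
\[
\gamma_qm^{1/q}\le(em^{1/n}/q)^{n/q}\le e^{-27\lambda},\qquad
\sum_{b\in\Z^{k-1}\setminus\{0\}}|b|^{-2n/q}\le\sum_{l\ge1}(3l)^{8\lambda}l^{-54\lambda}\ll e^{8.8\lambda}.
\]
Hence $k\delta m^{1/q}\ll e^{-18\lambda}$ and $\eta\ll e^{-9\lambda}$, and $W_1^r\ll\lambda^r$ for $r\le k$.

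We use a form of Schmidt's sieve \cite{Sch58}; compare \cite{Kim20,Kla26}. Let $\mathcal P\subseteq S$ be finite. Call a subset of $\mathcal P$ \emph{good} if it is linearly independent and has fewer than $k$ elements. Call it \emph{critical} if it is not good, but is obtained from a good set by adding one element. For any function $\phi$ on finite sets with values in $[0,1]$, we claim that
\begin{equation}\label{eq:sieve}
\Bigl|\phi(\mathcal P)-\sum_{Q\text{ good}}\ \sum_{P\subseteq Q}(-1)^{|Q\setminus P|}\phi(P)\Bigr|\le\sum_{R\text{ critical}}2^{|R|}.
\end{equation}
For $P\ne\mathcal P$, fix $x\in\mathcal P\setminus P$. In the coefficient of $\phi(P)$, a good set $Q\supseteq P$ with $x\notin Q$ cancels against $Q\cup\{x\}$, unless the latter is critical. So the coefficient is bounded in modulus by the number of critical $R\supsetneq P$. These terms contribute at most $\sum_R(2^{|R|}-1)$. The coefficient of $\phi(\mathcal P)$ in the double sum is $1$ if $\mathcal P$ is good. Otherwise it is $0$, and then at least one critical set exists. This proves \eqref{eq:sieve}.

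Let $\phi(P)$ depend only on the numbers $|P\cap S_i|$. Take expectations in \eqref{eq:sieve}, once for $\mathcal P=\Lambda\cap S$ and once for a Poisson process of intensity $1$ on $S$. In the Poisson process, any set of at most $k$ points is almost surely independent, and the mean number of tuples of distinct points in $S_\alpha$ is $\vol(S_\alpha)$. The inner sum in \eqref{eq:sieve} is bounded by $2^{|Q|}$ and depends only on the numbers $|Q\cap S_i|$. By Lemma \ref{lemma:indep}, the two expectations of the double sum differ by
\[
\ll e^{-18\lambda}\sum_{r<k}\frac{(2\lambda)^r}{r!}\le e^{-16\lambda}.
\]
A critical set is either independent of size $k$, or has size $r+1\le k$ and rank $r\ge1$. By Lemmas \ref{lemma:indep} and \ref{lemma:dep}, for either process the right-hand side of \eqref{eq:sieve} has mean
\[
\ll\frac{(2\lambda)^k}{k!}+e^{-9\lambda}\sum_{r<k}\frac{(6\lambda)^r}{r!}\le(e/4)^{8\lambda}+e^{-3\lambda}\le2e^{-3\lambda}.
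\]
So the two expectations of $\phi(\mathcal P)$ differ by $O(e^{-3\lambda})$, uniformly in $\phi$. \qed

The restriction on the number of pieces has the right order.

\begin{proposition}\label{prop:sharp}
Divide $S=(0,1]^{2n}$ into $m=\ell^{2n}$ congruent cubes, and let $n\to\infty$. The distance in Theorem \ref{thm:poisson} tends to $0$ if $\ell^2/n\to0$. It stays bounded away from $0$ if $\ell^2/n\to\infty$.
\end{proposition}

\begin{proof}
The first claim follows from the theorem. For the second, let $\bar x$ be the centre of the cube containing $x$, and put $D(x,y)=\omega(x,y)-\omega(\bar x,\bar y)$. For independent uniform $x,y\in S$, this is a sum of $2n$ independent terms of mean zero, each bounded by $1/\ell$. So $\int_{S^2}D^2\,dx\,dy\le2n/\ell^2\to0$.

On $S^2$, the function $D^2$ is a sum of $16n^2$ terms $\pm g_1(x)g_2(y)$ with $0\le g_i\le\one_S$. Proposition \ref{prop:main}(c), with $k=2$ and $q=4$, therefore gives $\int_{S^2}D^2\,d\nu_2\to0$ as well. Use \eqref{eq:dom} and \eqref{eq:zeta} for independent pairs, and Lemma \ref{lemma:dep} for dependent pairs. We find that with probability $1-o(1)$, the number $\omega(\bar x,\bar y)$ is within $1/10$ of an integer for all $x,y\in\Lambda\cap S$. This event is determined by the counts $N_{S_i}$.

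The Poisson process consists of exactly two points $x,y$ with probability $1/(2e)$. In that case $\omega(x,y)$ is a sum of $n$ independent copies of a fixed absolutely continuous variable, so it becomes equidistributed mod $1$. The event therefore fails with probability at least $2/(5e)-o(1)$.
\end{proof}

\section{Application III: short vectors and a central limit theorem}

Fix any norm on $\R^{2n}$, and list the nonzero vectors of $\Lambda$ as $\pm v_1,\pm v_2,\dots$ in order of nondecreasing norm. Let $\mathcal V_j$ be the volume of the ball whose radius is the norm of $v_j$. The following is the symplectic counterpart of S\"odergren's theorem \cite{Sod11}.

\begin{theorem}\label{thm:short}
For $0\le t\le n/100$ we have $\mu(\mathcal V_1>t)=e^{-t/2}+O(e^{-3n/200})$, with an absolute implied constant. For fixed $j$ and $n\to\infty$, the vector $(\mathcal V_1,\dots,\mathcal V_j)$ converges in distribution to the first $j$ points of a Poisson process of intensity $1/2$ on $(0,\infty)$.
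\end{theorem}

\begin{proof}
Let $S$ consist of the nonzero points of the closed ball of volume $t$ whose first nonzero coordinate is positive. The first claim is Theorem \ref{thm:poisson} with $m=1$. For the second, fix $t$, divide $S$ into finitely many shells of fixed volumes, and apply the same theorem.
\end{proof}

Our last result corresponds to the central limit theorem of Str\"ombergsson and S\"odergren \cite{SS19} for unimodular lattices.

\begin{theorem}\label{thm:clt}
For each $n$, let $S\subseteq\R^{2n}$ be a Borel set of volume $V$ with $S\cap(-S)=\varnothing$. If $V\to\infty$ and $\log V=o(n)$, then $(N_S-V)/\sqrt V$ converges in distribution to a standard Gaussian.
\end{theorem}

\begin{proof}
Fix $k$, and take $q=4$, $m=1$ and $W=V$. For large $n$ we have $\delta\ll_k(16/27)^{n/4}$. Lemmas \ref{lemma:indep} and \ref{lemma:dep} give
\[
\E\,N_S(N_S-1)\cdots(N_S-k+1)=V^k+O_k\bigl((16/27)^{n/8}V^k\bigr).
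\]
The main term is the $k$th factorial moment of a Poisson variable of mean $V$. The error tends to zero even after multiplication by any fixed power of $V$. So each central moment of $N_S$ differs by $o(1)$ from that of the Poisson variable, and the method of moments completes the proof.
\end{proof}

\end{document}
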